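\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ext}[1]{\Lambda^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Pr}}

\title{The rank of the MaxMinors system for random rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

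\begin{abstract}
The MaxMinors system is a system of linear equations in Pl\"ucker coordinates attached to an instance of the rank decoding problem. It is the basis of the algebraic attacks on rank-metric cryptosystems. The analysis of these attacks rests on a conjecture of Bardet et al.\ that the system has the largest possible rank.

We prove that the conjecture is asymptotically true at every constant rate and over every finite field: the rank is $1+o(1)$ times the predicted value, and the solution is unique up to scaling once the equations outnumber the unknowns by a factor $1+\eps$. At constant rates above one half, the conjecture holds exactly for all error ranks with at most one exception. Below rate one half it is false, and when the rate tends to zero the predicted threshold can be wrong by an unbounded factor. As an application, we show without heuristics that random codes can be decoded from errors of logarithmic rank in quasi-polynomial time.
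\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rank-metric codes underlie a family of post-quantum cryptosystems. The security of these systems depends on the difficulty of removing an error of small rank from a word of a random code. In this paper we study the MaxMinors system, which converts this decoding problem into linear algebra. Using degenerations of subspace arrangements, we determine when the conversion succeeds for codes of constant rate.

Let $q$ be a prime power. The \emph{rank} of a vector in $\Fqm^n$ is the dimension of the $\Fq$-span of its entries. In the \emph{rank decoding problem} we are given an $\Fqm$-linear code $\cC\subseteq\Fqm^n$ of dimension $k$ and a word $\mathbf y\in\cC+\ee$, where $\ee$ has rank $r$, and we must find $\ee$. Throughout the paper we write
\[
d:=n-k-1,\qquad D:=\binom dr,\qquad N:=\binom nr,\qquad p:=D/N .
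\]
Factor the error as $\ee=(e_1,\dots,e_r)C$, where $C$ is an $r\times n$ matrix over $\Fq$, and let $H$ be a $d\times n$ parity-check matrix of $\cC+\langle\mathbf y\rangle$. The $r\times d$ matrix $CH^{T}$ has dependent rows, so its $D$ maximal minors vanish. By the Cauchy--Binet formula, each of them is an $\Fqm$-linear combination of the $N$ maximal minors of $C$. Expanding in a basis of $\Fqm$ gives $mD$ linear equations over $\Fq$ in $N$ unknowns. This is the \emph{MaxMinors system}, and we denote its rank by $\rho$. When $\rho=N-1$, solving the system reveals the row space of $C$, and hence the error.

The system was introduced by Bardet, Briaud, Bros, Gaborit, Neiger, Ruatta and Tillich \cite{BBB20}. It was turned into a purely linear attack in \cite{BBC20}, where it broke parameters of the NIST candidates ROLLO and RQC. The analysis assumes that for a random instance, with overwhelming probability,
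\begin{equation}\label{eq:conj}
\rho=\min\{mD,\,N-1\}.
\end{equation}
For $mD\ge N-1$ this is a heuristic of \cite{BBC20}. The linear independence of the equations in the remaining case is recorded as a conjecture in \cite[\S3]{BBB23}. Current security estimates continue to rely on this count; see \cite{BWW25,EVV26}.

The $D$ equations over $\Fqm$ are known to be independent \cite{BBC20}. For the related Support-Minors system with generic coefficients, rigorous rank computations were obtained by Cabarcas, Gaggero and Gorla \cite{CGG25} and by Bardet and Gilard \cite{BG25}. Those results do not apply here, since the MaxMinors system consists of the $m$ Frobenius conjugates of a single block of equations. We know of no earlier proof of either half of \eqref{eq:conj} in a range where $r$ grows with $n$.

To state our results, fix constants $\gamma,\eps\in(0,\frac12)$. We call the parameters \emph{admissible} if
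\[
\gamma\le k/n\le 1-\gamma,\qquad n^{\gamma}\le m\le n^{1/\gamma},\qquad 1\le r\le\min\{m,d\},
\]
and $n$ is sufficiently large in terms of $\gamma$ and $\eps$. There is no restriction on $q$. In a \emph{random instance}, $\ee$ is uniform among vectors of rank $r$, and $\cC$ is uniform among codes of dimension $k$ not containing $\ee$. Logarithms are to base $2$, and \emph{with overwhelming probability} means with probability at least $1-q^{-(\log n)^2}$. Our main result says that \eqref{eq:conj} gives the correct threshold at every constant rate.

\begin{mainthm}\label{thm:main}
For a random instance with admissible parameters, each of the following holds with overwhelming probability.
\begin{enumerate}
\item $\rho\ge(1-\eps)\min\{mD,N\}$.
\item If $mD\ge(1+\eps)N$, then $\rho=N-1$.
\end{enumerate}
\end{mainthm}

This yields a decoding algorithm whose analysis uses no heuristic. For comparison, the combinatorial algorithms of \cite{OJ02,GRS16} take time exponential in $n$ when $r\ge2$ and $m$ is proportional to $n$.

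\begin{maincor}\label{cor:decode}
Suppose the parameters are admissible and $m(1-k/n)^r\ge1+\eps$. With overwhelming probability, the MaxMinors algorithm recovers the error of a random instance using $n^{O(r)}$ operations in $\Fq$. This bound is $n^{O(\log n)}$, and it is polynomial when $r$ is bounded.
\end{maincor}

Our second result establishes exact linear independence when the rate is at least one half.

\begin{mainthm}\label{thm:indep}
For a random instance with admissible parameters, $\rho=mD$ with overwhelming probability in each of the following cases:
\begin{enumerate}
\item $k\ge(\frac12+\gamma)n$ and $mD\le(1-\eps)N$;
\item $2k\ge n-1$ and $r\ge\log m+4\log\log n$.
\end{enumerate}
\end{mainthm}

When $k\ge n/2$, increasing $r$ by one divides $mD/N$ by more than $2$. Taking $\eps<\frac13$, we see that at constant rates above one half the formula \eqref{eq:conj} holds for every $r$ with at most one exception. When $n=2k$, there are at most $O(\log\log n)$ exceptions. For the exceptional values of $r$ we determine $\rho$ only up to a factor $1+o(1)$.

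The restrictions on the rate cannot be removed. Our third result holds for all $q$ and $m$ and for every instance, and it shows that both halves of \eqref{eq:conj} are false in general.

\begin{mainthm}\label{thm:fail}
Suppose $r\le n-2k-2$, and set $p':=\binom{n-2k-2}{r}/D$. Every instance satisfies
\[
\rho\le D\,\frac{1-(1-p')^m}{p'} .
\]
In particular, $\rho<mD$ if $m\ge2$. Moreover, for $m=n$ and $r=\lfloor\sqrt n\rfloor$ there are values $k=(1+o(1))\sqrt n\ln n$ such that $mD/N\to\infty$, while the solution space of every instance has dimension at least $N/\sqrt n$.
\end{mainthm}

Parameters of this last kind arise in the hybrid attack of \cite{BBC20,BBB23}; see Section~\ref{sec:low}. Table~\ref{tab} summarizes the situation. Theorems~\ref{thm:main} and~\ref{thm:indep} are asymptotic, and they concern random codes rather than quasi-cyclic ones.

\begin{table}[ht]
\begin{tabular}{lll}
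\toprule
Rate $k/n$ & Status of \eqref{eq:conj} & Reference\\
\midrule
any constant & true up to $1+o(1)$; true if $mD\ge(1+\eps)N$ & Theorem~\ref{thm:main}\\
constant $>1/2$ & true for all $r$ with at most one exception & Theorems~\ref{thm:main}, \ref{thm:indep}\\
$1/2$ & true for all but $O(\log\log n)$ values of $r$ & Theorems~\ref{thm:main}, \ref{thm:indep}\\
constant $<1/2$ & the equations are dependent if $r\le n-2k-2$ & Theorem~\ref{thm:fail}\\
tending to $0$ & the threshold can be off by an unbounded factor & Theorem~\ref{thm:fail}\\
\bottomrule
\end{tabular}
\medskip
\caption{The conjectured rank of the MaxMinors system.}\label{tab}
\end{table}

The rank $\rho$ is the dimension of a sum of exterior powers of subspaces. We bound it from below by specializing the subspaces so that the problem splits into smaller problems, and then specializing each smaller problem in its own way. This strategy goes back to Hartshorne and Hirschowitz \cite{HH82}. It was applied to tensor products by Abo, Ottaviani and Peterson \cite{AOP09}, and by He, Li, Sun and Zhang \cite{HLSZ19} in their work on the quantum Lov\'asz local lemma. Two further difficulties arise here. The specializations must waste only a fraction $o(1)$ of the equations, and Frobenius conjugates cannot be specialized independently of one another.

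In Section~\ref{sec:not} we restate the problem geometrically and group the conjugates into runs. Section~\ref{sec:lem} shows that runs separated by short gaps behave independently, and collects the other lemmas we need. Section~\ref{sec:tensor} solves the analogous problem for tensor powers by means of a random walk. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:decode} in Section~\ref{sec:main}, and Theorem~\ref{thm:indep} in Section~\ref{sec:indep}. Section~\ref{sec:low} contains the proof of Theorem~\ref{thm:fail} and a conjecture for codes of vanishing rate.

\section{Notation and Background}\label{sec:not}

Let $\F$ be an algebraic closure of $\Fq$, and let $\sigma$ be the map that raises every coordinate to the $q$-th power. We identify a subspace of $\Fqm^n$ with its span over $\F$. A statement holds for \emph{general} subspaces if it holds on a dense open subset of the relevant product of Grassmannians. The dimension of a sum of subspaces is lower semicontinuous, so it is largest at a general point.

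\subsection{The MaxMinors system as a subspace arrangement}
Let $W:=(\cC+\langle\ee\rangle)^\perp$ be the row space of $H$. Let $U\subseteq\Fq^n$ be the row space of $C$, viewed as a space of linear forms on $\F^n$. In a random instance, given $\ee$, the space $W$ is uniform among the $d$-dimensional subspaces of $\ee^\perp$ defined over $\Fqm$. For any subspace $Y$ defined over $\Fqm$, set
\[
\rho_j(Y):=\dim\sum_{i=0}^{m-1}\sigma^i\ext jY .
\]

\begin{lemma}\label{lem:rho}
We have $\rho=\rho_r(W)\le\min\{mD,N-1\}$.
\end{lemma}

\begin{proof}
A solution of the system is an alternating $r$-form defined over $\Fq$ that vanishes on $W$. Such a form also vanishes on each $\sigma^iW$. The sum $\sum_i\sigma^i\ext rW$ is $\sigma$-stable, so its annihilator has a basis defined over $\Fq$. This proves the equality. The wedge product of a basis of $U$ is a nonzero solution, because $\ee$ lies in the $\F$-span of $U$ and vanishes on $W$.
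\end{proof}

For lower bounds on $\rho$ we can often forget the error.

\begin{lemma}\label{lem:forget}
In a random instance there is a uniformly distributed $d$-dimensional subspace $\overline W\subseteq\Fqm^{n-1}$ such that $\rho\ge\rho_r(\overline W)$.
\end{lemma}

\begin{proof}
Delete a coordinate in which $\ee$ is nonzero. This projection commutes with $\sigma$ and maps $\ee^\perp$ isomorphically onto $\Fqm^{n-1}$. Let $\overline W$ be the image of $W$.
\end{proof}

\subsection{Conventions}
Until Section~\ref{sec:low} the parameters are admissible. Asymptotic notation refers to $n\to\infty$ and depends only on $\gamma$ and $\eps$. Put $p_j:=\binom dj/\binom nj$. Then
\begin{equation}\label{eq:pj}
p_j\le(1-\gamma)^j,\qquad\text{and}\qquad p_j=(1+o(1))(d/n)^j\quad\text{for } j=O(\log n).
\end{equation}
Let $g:=\lceil(\log n)^3\rceil$, so that $q^g$ exceeds every quantity of size $n^{O(\log n)}$. Let $s$ be the power of $2$ with $(\log n)^{12}\le s<2(\log n)^{12}$, and let $M_0:=\lfloor m/(s+g)\rfloor-1$. We have
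\begin{equation}\label{eq:M0}
M_0(s+g)\le m-s\qquad\text{and}\qquad M_0s=\bigl(1-O((\log n)^{-9})\bigr)m .
\end{equation}

A uniform matrix over a finite field has full rank with probability at least $\frac14$. Conditioning on this event therefore multiplies a failure probability by at most $4$. We also use the Chernoff bounds: if $X$ is binomial and $0<\eta<1$, then $\Prob(X\le(1-\eta)\mu)\le e^{-\eta^2\mu/2}$ when $\mathbb EX\ge\mu$, and $\Prob(X\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}$ when $\mathbb EX\le\mu$.

\subsection{Runs}
We treat $s$ consecutive conjugates as a single object.

\begin{definition}
Let $E=\ext{r_1}\F^{t_1}\otimes\cdots\otimes\ext{r_u}\F^{t_u}$. A \emph{run of type} $(b_1,\dots,b_u)$ is a subspace of $E$ of the form
\[
\sum_{i=0}^{s-1}\sigma^i\bigl(\ext{r_1}Y_1\otimes\cdots\otimes\ext{r_u}Y_u\bigr),\qquad Y_l\subseteq\F^{t_l},\quad\dim Y_l=b_l .
\]
A family of runs with prescribed types \emph{fills} $E$ if the sum of the runs is $E$ for some choice of all the subspaces $Y_l$, or equivalently for a general choice.
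\end{definition}

Adding runs or increasing their types preserves filling. For real $K$, the phrase ``$K$ runs fill $E$'' means that any number of runs which is at least $K$ fills $E$. We allow $K=\infty$, in which case the phrase says nothing.

\section{Preliminary Lemmas}\label{sec:lem}

\subsection{From independent runs to Frobenius conjugates}
Our first lemma combines Kronecker substitution with the Schwartz--Zippel lemma \cite{Sch80,Zip79}.

\begin{lemma}\label{lem:SZ}
Let $f(z_1,\dots,z_M)$ be a nonzero polynomial over $\F$ in $M$ groups of $\nu$ variables, of degree less than $q^h$ in each variable. For uniform $z\in\Fqm^\nu$, we have $f(z,\sigma^hz,\dots,\sigma^{(M-1)h}z)\ne0$ with probability at least $1-\nu q^{Mh-m}$.
\end{lemma}

\begin{proof}
By uniqueness of expansions in base $q^h$, the substitution sends distinct monomials to distinct monomials. The result is a nonzero polynomial of total degree less than $\nu q^{Mh}$. Apply the Schwartz--Zippel lemma to the set $\Fqm^\nu$.
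\end{proof}

\begin{prop}\label{prop:transfer}
Let $H(z)$ be a matrix of polynomials over $\Fq$ in at most $n^2$ variables, with $d'$ rows. Suppose its $r\times r$ minors have degree at most $1$ in each variable, and $\binom{d'}r\le q^g$. Let $A(z)$ be the span of the wedge products of $r$ rows of $H(z)$. Suppose there are points $z_1,\dots,z_M$ over $\F$ with
\[
\dim\sum_{j=1}^M\sum_{i=0}^{\ell-1}\sigma^iA(z_j)\ge\rho_0 .
\]
Put $I:=\{j(\ell+g)+i\mid 0\le j<M,\ 0\le i<\ell\}$. If $z$ is uniform over $\Fqm$, then $\dim\sum_{i\in I}\sigma^iA(z)\ge\rho_0$ with probability at least $1-n^2q^{M(\ell+g)-m}$.
\end{prop}

\begin{proof}
Form the matrix whose rows are the given generators of the spaces $\sigma^iA(z_j)$, and choose a $\rho_0\times\rho_0$ minor which is a nonzero polynomial in $z_1,\dots,z_M$. Each pair $(i,j)$ contributes at most $q^g$ rows. Their entries involve only $z_j$ and have degree at most $q^i$ in each variable. The minor thus has degree less than $q^{\ell+g}$ in each variable, and Lemma~\ref{lem:SZ} applies with $h=\ell+g$.
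\end{proof}

We write $I_0$ for the set $I$ obtained from $M=M_0$ and $\ell=s$. For this choice, \eqref{eq:M0} bounds the failure probability by $n^2q^{-s}$.

\subsection{Two lemmas on exterior powers}
The following facts are standard consequences of double counting; compare Scott and Wilmer \cite[\S3]{SW21}.

\begin{lemma}\label{lem:avg}
Let $B\subseteq\ext r\F^{t}$ be a subspace, and let $b\le t$. There is a coordinate subspace $Y\subseteq\F^t$ of dimension $b$ with $\dim(B\cap\ext rY)\le\dim B\cdot\binom br/\binom tr$.
\end{lemma}

\begin{proof}
Choose a family $\mathcal F$ of $\dim B$ Pl\"ucker coordinates onto which $B$ projects isomorphically. Then $\dim(B\cap\ext rY)$ is at most the number of members of $\mathcal F$ supported in $Y$. Now average over $Y$.
\end{proof}

Let $Y$ be a $d$-dimensional subspace defined over $\Fqm$. For a set $G$ of indices, let $J(G)$ consist of the restrictions to $Y$ of the alternating forms that vanish on $\sigma^iY$ for all $i\in G$. This is a graded ideal in the exterior algebra of $Y^*$. By duality,
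\begin{equation}\label{eq:J}
\dim J(G)_j=\binom dj-\dim\Bigl(\ext jY\cap\sum_{i\in G}\sigma^i\ext jY\Bigr).
\end{equation}

\begin{lemma}\label{lem:mono}
The ratio $\rho_j(Y)/\binom dj$ is nondecreasing in $j$ for $1\le j\le d$.
\end{lemma}

\begin{proof}
Add the conjugates one at a time, in the order $m-1,m-2,\dots,0$. After applying a power of $\sigma$ to each step, \eqref{eq:J} gives $\rho_j(Y)=\sum_{a=0}^{m-1}\dim J(\{1,\dots,a\})_j$. The leading monomials of a graded ideal form a family of subsets of $\{1,\dots,d\}$ closed under taking supersets. In such a family, the proportion of $j$-subsets that are members is nondecreasing in $j$.
\end{proof}

\subsection{Specializing runs}
Suppose the first factor of $E=\ext{r_1}\F^t\otimes E'$ is split into coordinate subspaces, $\F^t=V_1\oplus\cdots\oplus V_h$. Then $E$ is the direct sum of the spaces
\[
\ext{j_1}V_1\otimes\cdots\otimes\ext{j_h}V_h\otimes E',\qquad j_1+\cdots+j_h=r_1 .
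\]
For each run, choose dimensions in $V_1,\dots,V_h$ whose sum is at most the first entry of its type. This gives a family of types in every summand.

\begin{lemma}[Splitting]\label{lem:split}
If every summand is filled by its family, then the original family fills $E$.
\end{lemma}

\begin{proof}
For each run, take $Y_1$ to contain a direct sum of subspaces of the $V_a$ of the chosen dimensions. The splitting is defined over $\Fq$, so the run contains the direct sum of the corresponding runs in the summands. Filling one summand is a nonempty open condition on an irreducible variety of parameters. Finitely many such conditions hold simultaneously.
\end{proof}

The point of this lemma is that different summands may be treated by different further specializations. To choose the dimensions we use the following observation.

\begin{lemma}\label{lem:deal}
Let $M_1,\dots,M_h\le M$ be nonnegative integers with sum at most $bM$. There are $M$ subsets of $\{1,\dots,h\}$, each of size at most $b$, such that $a$ lies in exactly $M_a$ of them for every $a$.
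\end{lemma}

\begin{proof}
List $M_1$ copies of $1$, then $M_2$ copies of $2$, and so on. Deal the list to the $M$ subsets in cyclic order.
\end{proof}

\begin{ex}
Two planes span $\F^3$. Therefore three runs of type $(2,2)$ fill $\F^3\otimes\F^3$: split the first factor into three lines, and give each line to two of the runs.
\end{ex}

The last lemma of this section is where all the conjugates within a run are put to use.

\begin{lemma}\label{lem:vander}
Let $w\le v$. There are $2^{v-w}$ lines $L_j\subseteq(\F^2)^{\otimes v}$, each a tensor product of lines, such that $(\F^2)^{\otimes v}$ is the direct sum of the lines $\sigma^iL_j$ with $0\le i<2^w$.
\end{lemma}

\begin{proof}
In the first $v-w$ factors, use all $2^{v-w}$ choices of coordinate lines. In the last $w$ factors, use the vectors $(1,\zeta),(1,\zeta^2),\dots,(1,\zeta^{2^{w-1}})$, where $\zeta$ has degree at least $2^w$ over $\Fq$. Their tensor product has coordinates $1,\zeta,\dots,\zeta^{2^w-1}$. Its first $2^w$ conjugates form an invertible Vandermonde matrix.
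\end{proof}

\section{Filling tensor powers}\label{sec:tensor}

In this section $t$ is even, and $b$ is an integer such that $x:=b/t$ satisfies $\gamma/2\le x\le1-\gamma/2$. We write $b^j$ for a string of $j$ entries equal to $b$. By counting dimensions, at least $x^{-u}/s$ runs of type $(b^u)$ are needed to fill $(\F^t)^{\otimes u}$. Our goal is to attain this bound asymptotically for a small value of $u$.

Lemma~\ref{lem:vander} wastes nothing, but it requires all runs to have lines in the same factors. When $x>\frac12$, a splitting of $\F^t$ into planes cannot give every run a line in every plane. The next lemma repairs this. It uses a few additional factors to send two kinds of runs to different summands, at a small cost.

\begin{lemma}[Sorting]\label{lem:sort}
Let $0<\delta<1$, and set $w:=\lceil16/(\gamma\delta)\rceil$ and $j:=\lceil8w/\delta\rceil^2$. For $i=1,2$, suppose that $K_i$ runs of type $\tau_i$ fill $E'$, where $4j/\delta\le K_i\le\infty$. If
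\[
x^j\Bigl(\frac{M_1}{K_1}+\frac{M_2}{K_2}\Bigr)\ge1+\delta,
\]
then $M_1$ runs of type $(b^j,\tau_1)$ together with $M_2$ runs of type $(b^j,\tau_2)$ fill $(\F^t)^{\otimes j}\otimes E'$.
\end{lemma}

\begin{proof}
Put $\alpha_i:=x^jM_i/K_i$, and let $S_l$ be a sum of $l$ independent uniform signs. We first construct $(1/w)$-Lipschitz functions $\varphi_i\colon\mathbb Z\to[\delta/8,\infty)$ such that
\begin{equation}\label{eq:phi}
\max_i\varphi_i(z)\ge1\ \text{ for all }z,\qquad\text{and}\qquad\mathbb E\,\varphi_i(S_j)\le\alpha_i-\delta/4 .
\end{equation}
If $\alpha_i\ge1+\delta/2$ for some $i$, take $\varphi_i=1$ and discard the other kind of run for the rest of the proof. Otherwise both $\alpha_i$ lie strictly between $\delta/2$ and $1+\delta/2$. Let $a$ be the least integer with $\Prob(S_j>a)\le\alpha_1-\delta/2$. By minimality,
\[
\Prob(S_j<a)<1-\alpha_1+\delta/2\le\alpha_2-\delta/2 .
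\]
Define
\[
\varphi_1(z):=\frac\delta8+\max\Bigl\{0,\min\Bigl\{1,\,1+\frac{z-a}w\Bigr\}\Bigr\},\qquad\varphi_2(z):=\varphi_1(2a-z).
\]
The variable $S_j$ takes each value with probability at most $1/\sqrt j$. Hence $\mathbb E\,\varphi_i(S_j)\le\delta/8+(\alpha_i-\delta/2)+w/\sqrt j$, and \eqref{eq:phi} follows.

For $0\le l\le j$, set
\[
F_i(l,z):=\mathbb E\,\varphi_i(z+S_l),\qquad\mu_i(l,z):=x^{-l}\bigl(K_iF_i(l,z)+l\bigr).
\]
We claim that any family containing at least $\mu_i(l,z)$ runs of type $(b^l,\tau_i)$ for each $i$ fills $(\F^t)^{\otimes l}\otimes E'$. The claim implies the lemma, since \eqref{eq:phi} and $j\le\delta K_i/4$ give $\mu_i(j,0)\le M_i$.

We argue by induction on $l$. For $l=0$, some $\varphi_i(z)$ is at least $1$, so there are at least $K_i$ runs of type $\tau_i$. Let $l\ge1$. The value $F_i(l,z)$ is the average of $F_i(l-1,z+1)$ and $F_i(l-1,z-1)$, and it is at least $\delta/8$. The Lipschitz property gives
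\[
F_i(l-1,z\pm1)\le F_i(l,z)+1/w\le(1+\gamma/2)F_i(l,z)\le F_i(l,z)/x .
\]
Write $\mu_i^\pm:=\mu_i(l-1,z\pm1)$. It follows that
\[
\mu_i^\pm\le\mu_i(l,z),\qquad\lceil\mu_i^+\rceil+\lceil\mu_i^-\rceil\le\mu_i^++\mu_i^-+2\le2x\,\mu_i(l,z).
\]
Split the first factor into $t$ lines. These inequalities are the hypotheses of Lemma~\ref{lem:deal}, applied to the runs of kind $i$. So we can give each of the first $t/2$ lines to $\lceil\mu_i^+\rceil$ of these runs and each remaining line to $\lceil\mu_i^-\rceil$ of them, with no run receiving more than $b$ lines. Every summand is filled by the induction hypothesis at $z+1$ or $z-1$. Lemma~\ref{lem:split} proves the claim.
\end{proof}

We now apply the lemma repeatedly, in order to accumulate planes in which every surviving run has a line.

\begin{prop}\label{prop:tensor}
There are an integer $u=(\log\log n)^{O(1)}$ and a number $K\ge s$ with $K=(1+o(1))x^{-u}/s$ such that $K$ runs of type $(b^u)$ fill $(\F^t)^{\otimes u}$.
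\end{prop}

\begin{proof}
Let $L:=(\log s)^2$ and $\delta:=L^{-2}$, and let $j=O(\delta^{-4})$ be as in Lemma~\ref{lem:sort}. For large $n$ we have $s\ge4j/\delta$ and $x^{-j}\ge2$. Set $\beta:=\min\{1,(1-x)/x\}$, which is at least $\gamma/2$. Define
\[
\pi_l(v):=\Prob\bigl(v+\mathrm{Bin}(l,\beta)\ge2\log s\bigr),\qquad K_l(v):=\frac{(1+2\delta)^l\,x^{-l(j+1)}\,2^v}{s\,\pi_l(v)}\in(0,\infty].
\]
If $\pi_l(v)>0$ then $l+v\ge2\log s$. Thus $K_l(v)\ge s$ in all cases. We prove by induction on $l$ that, for all $v\ge0$, $K_l(v)$ runs of type $(b^{l(j+1)},1^v)$ fill
\[
E_{l,v}:=(\F^t)^{\otimes l(j+1)}\otimes(\F^2)^{\otimes v}.
\]
For $l=0$ this is Lemma~\ref{lem:vander} with $w=\log s$.

Consider $M\ge K_{l+1}(v)$ runs in $E_{l+1,v}$, and split the first factor into $t/2$ planes. We choose dimensions so that, in each plane, $M_1$ runs have dimension $1$ and $M_2$ runs have dimension $2$, where
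\begin{equation}\label{eq:M12}
M_1\ge2\beta xM-1,\qquad M_2\ge(1-\beta)xM-1 .
\end{equation}
If $x\le\frac12$, Lemma~\ref{lem:deal} allows $M_1=\lfloor2xM\rfloor$ and $M_2=0$. If $x>\frac12$, first give every run dimension $1$ in every plane. Then use Lemma~\ref{lem:deal} to distribute the remaining $b-t/2$ dimensions of each run, so that $M_2=\lfloor(2x-1)M\rfloor$ and $M_1=M-M_2$.

Each summand has the form $(\F^t)^{\otimes j}\otimes E'$ with $E'=\F^2\otimes E_{l,v}\cong E_{l,v+1}$. By induction, $E'$ is filled by $K_l(v+1)$ runs having dimension $1$ in the new plane. It is also filled by $K_l(v)$ runs having dimension $2$ there. We have $\pi_{l+1}(v)=\beta\pi_l(v+1)+(1-\beta)\pi_l(v)$, so \eqref{eq:M12} gives
\[
x^j\Bigl(\frac{M_1}{K_l(v+1)}+\frac{M_2}{K_l(v)}\Bigr)\ge(1+2\delta)\frac{M}{K_{l+1}(v)}-\frac2s\ge1+\delta .
\]
Lemmas~\ref{lem:sort} and~\ref{lem:split} complete the induction.

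Take $u:=L(j+1)$ and $K:=K_L(0)$. We have $(1+2\delta)^L\to1$, and $\pi_L(0)\to1$ by Chebyshev's inequality.
\end{proof}

\section{The rank at constant rate}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The first step is to pass from tensor powers to exterior powers.

\subsection{Filling exterior powers}

\begin{prop}\label{prop:ext}
Let $1\le j=O(\log n)$. There is an integer $R_j$ with
\[
sR_j\le(1+o(1))\,p_j^{-1}+n^{o(1)}p_j^{-1/2}
\]
such that $R_j$ runs of type $(d')$ fill $\ext j\F^{n'}$ whenever $d-\sqrt n\le d'\le n'\le n$.
\end{prop}

\begin{proof}
Let $t:=2\lceil\sqrt n/2\rceil$ and $b:=\lfloor d/t\rfloor-1$, so that $t^2\ge n$ and $bt\le d-\sqrt n$. It suffices to fill $\ext j\F^{t^2}$ with runs of type $(bt)$, since we may then project onto $n'$ coordinates and enlarge the subspaces. Put $x:=b/t$ and $y:=(b-j)/t$. Both equal $d/n+O(n^{-1/2}\log n)$. By \eqref{eq:pj}, both $x^j$ and $y^j$ equal $(1+o(1))p_j$. Let $u$ and $K$ be as in Proposition~\ref{prop:tensor}.

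Split $\F^{t^2}$ into $t$ blocks of dimension $t$. The summands are $\bigotimes_a\ext{j_a}\F^t$ with $\sum_aj_a=j$. Call a summand \emph{good} if at least $u$ of the $j_a$ equal $1$, and \emph{bad} otherwise. We use separate runs for the two cases.

If $j\ge u$, take
\[
M':=\bigl\lceil(1+1/\log n)\,K\,y^{-(j-u)}\bigr\rceil
\]
runs with dimension $b$ in every block. If $j<u$ there are no good summands, and we put $M':=0$. Fix a good summand and choose $u$ of its blocks with $j_a=1$. In every other block, give each run an independent uniform coordinate subspace of dimension $b$. The summand splits into at most $t^{2j}$ copies of $(\F^t)^{\otimes u}$, indexed by monomials of degree $j-u$ in the other blocks. Each monomial is available to each run with probability at least $y^{j-u}$. Since $K\ge s$, the Chernoff bound shows that a given monomial is available to fewer than $K$ runs with probability at most $\exp(-\Omega((\log n)^{10}))$. Hence some choice provides $K$ runs for every monomial. By Proposition~\ref{prop:tensor} and Lemma~\ref{lem:split}, the summand is filled.

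A bad summand involves at most $\min\{j,(j+u)/2\}$ blocks. Take $M'':=\lceil g\,y^{-(j+u)/2}\rceil$ further runs, each consisting of $b$ whole blocks chosen uniformly and independently. Such a run contains a given bad summand with probability at least $y^{(j+u)/2}$. The summand is therefore missed by all of them with probability at most $e^{-g}$. There are at most $t^j$ summands, so for some choice every bad summand is contained in a run.

By Lemma~\ref{lem:split} we may take $R_j:=M'+M''$. Finally, $sM'\le(1+o(1))p_j^{-1}$ and $sM''=n^{o(1)}p_j^{-1/2}$.
\end{proof}

\subsection{The approximate rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $j$ be the smaller of $r$ and the least integer $j_*$ with $mp_{j_*}\le1$. By \eqref{eq:pj} we have $j=O(\log n)$ and $p_j^{-1}=O(m)$. Proposition~\ref{prop:ext} thus gives $sR_j\le(1+o(1))p_j^{-1}+o(m)$.

Let $f(M)$ be the dimension of the sum of $M$ general runs of type $(d)$ in $\ext j\F^{n-1}$. The function $f$ is concave, because dimension is submodular and every subfamily of a general family is general. Since $f(0)=0$ and $f(R_j)=\binom{n-1}j=(1-o(1))\binom nj$, we obtain from \eqref{eq:M0} that
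\[
f(M_0)\ge\min\Bigl\{1,\frac{M_0}{R_j}\Bigr\}\binom{n-1}j\ge(1-\eps)\min\{1,mp_j\}\binom nj .
\]
Apply Proposition~\ref{prop:transfer} to a $d\times(n-1)$ matrix of variables, and condition on full rank. With probability at least $1-4n^2q^{-s}$, the space $\overline W$ of Lemma~\ref{lem:forget} satisfies $\rho_j(\overline W)\ge f(M_0)$. If $j=r$, we are done. Otherwise $mp_j\le1$, so $\rho_j(\overline W)\ge(1-\eps)m\binom dj$. Lemma~\ref{lem:mono} then gives $\rho\ge\rho_r(\overline W)\ge(1-\eps)mD$.
\end{proof}

\subsection{Uniqueness of the solution}
For the second part we must keep track of the error.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The hypothesis says that $p^{-1}\le m/(1+\eps)$, so $r=O(\log n)$. Condition on $U$, and change coordinates over $\Fq$ so that $U$ is spanned by the first $r$ coordinate forms. Let $X$ be the variety of pairs $(\lambda,Y)$, where $\lambda\in\mathbb P(U\otimes\F)$ and $Y\subseteq\ker\lambda$ has dimension $d$. It is a Grassmann bundle over a projective space, so it is irreducible. We first show that for some point of $X^{M_0}$, the corresponding runs span a subspace of dimension $N-1$ in $\ext r\F^n$.

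Write $\F^n=\F^r\oplus\F^{n-r}$, and let $v_1,\dots,v_r$ be the standard basis of $\F^r$. For $1\le a\le r$, consider pairs in which $\lambda$ is the $a$-th coordinate form and
\[
Y=\langle v_l\mid l\ne a\rangle\oplus Y',\qquad Y'\subseteq\F^{n-r},\quad\dim Y'=d-r+1 .
\]
Use $Q:=\lceil\max_{1\le j\le r}R_j/j\rceil$ such pairs for each $a$. We have
\[
\ext r\F^n=\bigoplus_{T\subseteq\{1,\dots,r\}}v_T\wedge\ext{r-|T|}\F^{n-r},
\]
where $v_T$ is the wedge product of the $v_l$ with $l\in T$. If $j:=r-|T|$ is positive, then $jQ\ge R_j$ of our runs have $a\notin T$. For general $Y'$ they fill the summand indexed by $T$, by Proposition~\ref{prop:ext}. Thus all summands are filled except for one line.

It remains to count these runs. The function $j\mapsto(r/j)(n/d)^j$ is convex, so on $[1,r]$ it is at most $\max\{(n/d)^r,\,rn/d\}$. Hence
\[
s\cdot rQ\le(1+o(1))p^{-1}+n^{o(1)}p^{-1/2}\le\frac m{1+\eps}+o(m).
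\]
By \eqref{eq:M0} we have $rQ\le M_0$, as required.

Now let $H(z)$ be the $d\times n$ matrix whose columns are
\[
-(\xi_2h_2+\cdots+\xi_rh_r),\ h_2,\ \dots,\ h_n,
\]
where $z$ consists of the scalars $\xi_l$ and the entries of the columns $h_l$. Its minors have degree at most $1$ in each variable. The pairs formed by $\lambda=(1,\xi_2,\dots,\xi_r)$ and the row space of $H(z)$, when the latter has dimension $d$, cover a dense open subset of $X$. So Proposition~\ref{prop:transfer} applies with $\rho_0=N-1$.

For uniform $z$, condition on the events that $1,\xi_2,\dots,\xi_r$ are independent over $\Fq$ and that $(h_2,\dots,h_n)$ has rank $d$. These events are independent, and each has probability at least $\frac14$. After conditioning, the row space of $H(z)$ has the distribution of $W$. Therefore $\rho\ge N-1$ with probability at least $1-16n^2q^{-s}$. Lemma~\ref{lem:rho} gives the reverse inequality.
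\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decode}]
By \eqref{eq:pj} we have $r=O(\log n)$ and $mD\ge(1+\eps/2)N$. With probability at least $1-16n^2q^{-s}$, the solution space is spanned by the Pl\"ucker vector of $U$. Gaussian elimination then finds $U$ in $n^{O(r)}$ operations. A further linear system expresses $\mathbf y$ as an element of $\cC+(U\otimes\Fqm)$, and this recovers $\ee$ if the sum is direct. There are at most $2q^{m(r-1)}$ lines in $U\otimes\Fqm$, and each lies in $\cC$ with probability at most $2q^{-m(n-k)}$. So the sum fails to be direct with probability at most $4q^{-2m}$.
\end{proof}

\section{Linear independence}\label{sec:indep}

Proposition~\ref{prop:transfer} always leaves some conjugates unused. To prove Theorem~\ref{thm:indep} we must account for all $m$ of them. By Lemma~\ref{lem:forget}, it suffices to show that the spaces $\sigma^i\ext r\overline W$, for $0\le i<m$, are independent. Put $P:=\lfloor(n-1)/2\rfloor$.

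\begin{lemma}\label{lem:planes}
Let $w\le j\le d'\le P$. Let $X_1,\dots,X_M$ be $d'$-subsets of $\{1,\dots,P\}$ such that every $j$-subset is contained in at most $2^{j-w}$ of them. Then there are $d'$-dimensional subspaces $Y_1,\dots,Y_M\subseteq\F^{n-1}$ such that the spaces $\sigma^i\ext jY_a$, for $0\le i<2^w$ and $1\le a\le M$, are independent.
\end{lemma}

\begin{proof}
Choose $P$ independent coordinate planes. Let $Y_a$ be the sum of one line in each plane indexed by $X_a$. Then $\ext jY_a$ is a direct sum of lines, one in the summand $(\F^2)^{\otimes T}$ for each $j$-subset $T\subseteq X_a$. For each $T$, Lemma~\ref{lem:vander} shows that independence in this summand is a nonempty open condition. A general choice of lines satisfies all of these conditions.
\end{proof}

\subsection{Multiplying forms}
For the second case of the theorem we cover the cycle of conjugates by two arcs. The argument is analogous to the addition of Kruskal ranks under Khatri--Rao products \cite{SB00}.

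\begin{proof}[Proof of Theorem~\ref{thm:indep}(2)]
The hypothesis gives $d\le P$. Set $r_1:=\lceil\log m\rceil$ and $r_2:=\lceil\log(2g+1)\rceil$, so that $r_1+r_2\le r$. Apply Lemma~\ref{lem:planes} with $M=1$ and $w=j=r_1$, and again with $w=j=r_2$. Then apply Proposition~\ref{prop:transfer} with $M=1$, taking $\ell=m-2g$ and $\ell=2g+1$ respectively. With probability at least $1-8n^2q^{-g}$, both of the following hold:
\begin{itemize}
\item the spaces $\sigma^i\ext{r_1}\overline W$ with $0\le i<m-2g$ are independent;
\item the spaces $\sigma^i\ext{r_2}\overline W$ with $0\le i\le2g$ are independent.
\end{itemize}
Since $\sigma^m\overline W=\overline W$, the second statement also holds for $m-2g\le i\le m$.

Let $G_1:=\{1,\dots,m-2g-1\}$ and $G_2:=\{m-2g,\dots,m-1\}$, and take $Y=\overline W$ in \eqref{eq:J}. The ideal $J(G_a)$ contains all forms of degree $r_a$, for $a=1,2$. We have $J(G_1)\wedge J(G_2)\subseteq J(G_1\cup G_2)$, so the last ideal contains all forms of degree $r$. Thus $\ext r\overline W$ meets the sum of its other conjugates trivially. Applying powers of $\sigma$ shows that the whole sum is direct.
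\end{proof}

\subsection{Shrinking the space of relations}
When the rate exceeds one half, we can start from a slightly larger subspace and remove its relations by cutting it down. For $Y$ defined over $\Fqm$, let
\[
Z(Y):=\Bigl\{(z_0,\dots,z_{m-1})\Bigm|z_i\in\sigma^i\ext rY,\ \sum_iz_i=0\Bigr\}.
\]
Put $\Delta:=\lfloor n/(\log n)^5\rfloor$.

\begin{lemma}\label{lem:cut}
Let $r=O(\log n)$, and let $Y\subseteq\Fqm^{n-1}$ have dimension $d'\ge d+\Delta$. Suppose the spaces $\sigma^i\ext rY$ with $i\in I_0$ are independent. If $Y'$ is a uniform subspace of codimension $\Delta$ in $Y$, defined over $\Fqm$, then $\dim Z(Y')\le\frac12\dim Z(Y)$ with probability at least $1-4n^2q^{-g}$.
\end{lemma}

\begin{proof}
Identify each $\sigma^iY$ with $\F^{d'}$ using the conjugates of one basis of $Y$ over $\Fqm$. Let $\mu:=\lfloor m/g\rfloor-1$, and put $i_a:=(a-1)g$ for $1\le a\le\mu$. Given $\Delta\times d'$ matrices $y_1,\dots,y_\mu$ over $\F$, set $Z_0:=Z(Y)$ and
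\[
Z_a:=\{z\in Z_{a-1}\mid z_{i_a}\in\ext r\ker y_a\},\qquad Z_a^\circ:=\{z\in Z_{a-1}\mid z_{i_a}=0\}.
\]
A multivector lies in $\ext r\ker y_a$ exactly when its contraction with every row of $y_a$ vanishes. So each of these $2\mu$ spaces is the kernel of a matrix with $\dim Z_0$ columns, whose entries have degree at most $1$ in the $y_a$. Taking a product of minors, we find a nonzero polynomial $f(y_1,\dots,y_\mu)$ such that all $2\mu$ dimensions are minimal wherever $f\ne0$. Its degree is at most $2\mu\dim Z_0<q^g$.

Consider a point with $f\ne0$. Let $B_a$ be the projection of $Z_{a-1}$ to the component $i_a$. By Lemma~\ref{lem:avg}, some matrix $y_a'$ satisfies $\dim(B_a\cap\ext r\ker y_a')\le(1-\Delta/d')\dim B_a$. Replacing $y_a$ by $y_a'$ does not change $Z_{a-1}$, and cannot decrease $\dim Z_a$. Hence $\dim Z_{a-1}-\dim Z_a\ge(\Delta/d')\dim B_a$. Summing over $a$ gives
\begin{equation}\label{eq:Ba}
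\sum_{a=1}^\mu\dim B_a\le\frac n\Delta\dim Z(Y).
\end{equation}

Now write $Y'=\ker y$, where $y$ is a uniform matrix of full rank over $\Fqm$, and take $y_a:=\sigma^{i_a}y$. By Lemma~\ref{lem:SZ}, we have $f\ne0$ with probability at least $1-4n^2q^{-g}$. The space $Z(Y')$ lies in every $Z_a$. It is stable under $(z_i)\mapsto(\sigma z_{i-1})$, with indices modulo $m$, so its $m$ projections all have the same dimension $\kappa$. Therefore $\kappa\le\dim B_a$ for every $a$.

By hypothesis, an element of $Z(Y')$ is determined by its components outside $I_0$. Using \eqref{eq:Ba} and \eqref{eq:M0}, we conclude that
\[
\dim Z(Y')\le(m-M_0s)\,\kappa\le\frac{(m-M_0s)\,n}{\mu\Delta}\dim Z(Y)=O\Bigl(\frac1{\log n}\Bigr)\dim Z(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(1)]
By Lemma~\ref{lem:mono}, we may assume that $r$ is the least integer with $mp_r\le1-\eps$. Then $r=\Theta(\log n)$ by \eqref{eq:pj}. Let $d':=d+g\Delta$. Since $g\Delta=O(n/(\log n)^2)$, we have $d'\le P$ and $(d'/P)^r=(1+o(1))2^rp$.

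Choose $M_0$ independent uniform $d'$-subsets of $\{1,\dots,P\}$. The expected number of them containing a given $r$-subset is at most
\[
\frac ms\Bigl(\frac{d'}P\Bigr)^r\le\Bigl(1-\frac\eps2\Bigr)\frac{2^r}s .
\]
We have $2^r/s\ge n^{\Omega(1)}$, and there are at most $n^r$ subsets of size $r$. By the Chernoff bound, some choice satisfies the hypothesis of Lemma~\ref{lem:planes} with $j=r$ and $w=\log s$. Let $Y_0\subseteq\Fqm^{n-1}$ be a uniform subspace of dimension $d'$. By Proposition~\ref{prop:transfer}, the spaces $\sigma^i\ext rY_0$ with $i\in I_0$ are independent with probability at least $1-4n^2q^{-s}$. This property passes to subspaces of $Y_0$.

Choose $Y_0\supset Y_1\supset\cdots\supset Y_g$ successively, each uniform of codimension $\Delta$ in the previous one. Then $Y_g$ has the distribution of $\overline W$. By Lemma~\ref{lem:cut}, outside a further event of probability at most $4gn^2q^{-g}$,
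\[
\dim Z(Y_g)\le2^{-g}\dim Z(Y_0)\le2^{-g}mn^r<1 .
\]
Thus $Z(Y_g)=0$, as required.
\end{proof}

\section{Codes of low rate and a conjecture}\label{sec:low}

We now drop the assumption that the parameters are admissible, and write $c:=k+1$. Two conjugates of $W$ meet in dimension at least $d-c=n-2k-2$. When this number is at least $r$, the corresponding blocks of equations overlap.

\subsection{An upper bound on the rank}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $h_j$ be the dimension of $\ext rY_1+\cdots+\ext rY_j$ for general $d$-dimensional subspaces $Y_i\subseteq\F^n$. By Lemma~\ref{lem:rho} and semicontinuity, $\rho\le h_m$.

Fix $Y_j$. For $i<j$, the intersections $Y_i\cap Y_j$ are general subspaces of dimension $d-c$ in $Y_j$. By Lemma~\ref{lem:avg}, adding the $r$-th exterior power of one such subspace to any subspace of $\ext rY_j$ multiplies its codimension by at most $1-p'$. So $\sum_{i<j}\ext r(Y_i\cap Y_j)$ has codimension at most $D(1-p')^{j-1}$ in $\ext rY_j$. Hence $h_j-h_{j-1}\le D(1-p')^{j-1}$, and summing over $j$ proves the bound.

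For the last assertion, set $\vartheta:=rc^2/(d-r)^2$. We have
\[
1\ge\frac{p'}p=\prod_{i=0}^{r-1}\Bigl(1-\frac{c^2}{(d-i)^2}\Bigr)\ge1-\vartheta .
\]
If $\vartheta<1$, the bound just proved gives
\begin{equation}\label{eq:low}
\frac\rho N\le\frac{1-(1-p)^m}{1-\vartheta}.
\end{equation}
Let $m=n$ and $r=\lfloor\sqrt n\rfloor$, and let $k$ be the largest integer with $mp\ge\frac13\ln n$. For $c=O(\sqrt n\ln n)$ we have $\ln(1/p)=cr/n+o(1)$. It follows that $k=(1+o(1))\sqrt n\ln n$ and $mp=(\frac13+o(1))\ln n$. Then $\vartheta=n^{-1/2+o(1)}$ and $(1-p)^m=n^{-1/3+o(1)}$. By \eqref{eq:low}, $N-\rho\ge N/\sqrt n$ for large $n$.
\end{proof}

\begin{ex}
Let $m=12$, $r=8$ and $n=4k$, with $k\to\infty$. Then $p\to(3/4)^8$ and $p'\to(2/3)^8$. The ratio $mD/N$ tends to $1.201\ldots$, but Theorem~\ref{thm:fail} gives $\rho\le0.98N$ for all large $k$.
\end{ex}

\begin{ex}
Suppose $m$ is proportional to $n$, the rate is constant, and $r$ is proportional to $\sqrt n$. The hybrid attack of \cite{BBC20,BBB23} passes to codes of length $n-a$ and dimension $k-a$, and \eqref{eq:conj} suggests taking the least $a$ for which the new system has $mD\ge N-1$. The new parameters satisfy $c=O(\sqrt n\log n)$ and $mp\to1$, so $\vartheta\to0$. By \eqref{eq:low}, the rank is at most $(1-e^{-1}+o(1))N$. Asymptotically, then, linearization requires a larger value of $a$ than predicted. This argument says nothing about concrete parameters for which the reduced instance has $d-c<r$.
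\end{ex}

\subsection{A conjectural threshold}
Our results suggest that the quantity $rc^2/n^2$ governs the threshold. Inclusion--exclusion over intersections of the subspaces leads to the sum $\sum_j(-1)^j\binom mj\binom{n-jc}r$ as a guess for the dimension of the solution space. Letting $m$ grow with $z=mp$ fixed, and passing to the limit term by term, we arrive at the following statement, which we have not proved. It is an analogue of Shearer's bound \cite{She85,HLSZ19}.

\begin{conj}
Suppose $r\to\infty$, $r=o(n)$ and $rc^2/n^2\to\theta\in(0,\infty)$. The least number of general subspaces of codimension $c$ whose $r$-th exterior powers span $\ext r\F^n$ is $(z_\theta+o(1))/p$, where $z_\theta$ is the least positive zero of
\[
\sum_{j\ge0}e^{-\theta j(j-1)/2}\,\frac{(-z)^j}{j!}.
\]
\end{conj}

As $\theta\to\infty$ the series tends to $1-z$, in agreement with Theorem~\ref{thm:main}. As $\theta\to0$ it tends to $e^{-z}$, which has no zero, in agreement with \eqref{eq:low}.

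\end{document}
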